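\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\cou}{\ast|x|^{-1}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\gen}{\operatorname{gen}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Hartree-Fock excited states of negative ions]{Hartree-Fock excited states of negative ions and the critical dipole moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

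\begin{document}

\begin{abstract}
We determine when a molecule with $N$ electrons and total nuclear charge $Z$ has infinitely many Hartree-Fock minimax levels below the first energy threshold. Lewin proved that this happens for $N<Z+1$ and expected that it never happens otherwise. We show that it happens if and only if either $N<Z+1$, or $N=Z+1$ and some Hartree-Fock ground state of the neutral molecule has a dipole moment strictly above the Fermi-Teller critical value. In the second case we obtain infinitely many excited states of a negative ion, with binding energies comparable to an explicit geometric sequence. No uniqueness or non-degeneracy is assumed, and the critical dipole is included. We also prove that the second case occurs for some clusters of hydrogen atoms, so that the expected statement is false even for unit nuclear charges.
\end{abstract}

\maketitle

The Hartree-Fock model describes $N$ electrons by a single Slater determinant. Its ground states were constructed by Lieb and Simon~\cite{LieSim} for $N<Z+1$, where $Z$ is the total nuclear charge, and Lions~\cite{Lions} found infinitely many critical points with energies tending to zero. The states which are stable against ionization are those lying below the first energy threshold $J^V(N-1)$, the ground state energy of $N-1$ electrons. In~\cite{Lewin18}, Lewin proved the Palais-Smale condition below this threshold, introduced minimax levels $b_k^V(N)\leq c_k^V(N)$ in the $N$-particle space, and showed that they all lie strictly below $J^V(N-1)$ when $N<Z+1$.

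Ashida~\cite{Ashida} then proved that critical values cannot accumulate below the threshold. Very recently, Jeon and Jin~\cite{JeoJin} removed the sign condition on the interaction from the Palais-Smale theorem. For the Coulomb interaction, their existence result again requires $N<Z+1$. For $N\geq Z+1$, it is expected in~\cite[Sec.~1.3]{Lewin18} that $b_k^V(N)=c_k^V(N)=J^V(N-1)$ for large $k$, by analogy with the finiteness theorems for the linear Schr\"odinger operator~\cite{Zhislin,Yafaev,Sigal}.

In this paper we settle that question. The important case is $N=Z+1$, that of singly charged negative ions, where the last electron sees a neutral molecule. It has been known since Fermi and Teller~\cite{FerTel} that a fixed dipole binds an electron in infinitely many states when its moment exceeds a critical value; see also~\cite{LevyLeblond}, and~\cite{Crawford} for the application to polar molecules. The corresponding linear eigenvalues were counted in~\cite{KirSim,HasMar}. We prove that the same critical value decides the nonlinear problem, and that the linear counting law holds for the minimax levels up to a bounded error.

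One half of this follows from the linear theory by freezing $N-1$ electrons. The difficulty is the other half. The neutral molecule can be polarized by the last electron, it may have a continuum of degenerate ground states whose dipoles point in different directions, and the dipole moment is not even defined on the energy space. We control the polarization by a \L ojasiewicz inequality, a tool already used in Hartree-Fock theory to study algorithms~\cite{Levitt,Ashida2}, and the orientation by a topological argument. A separate problem is to prove that large dipoles exist with integer charges, since neutral systems are not perturbative in general. We do this by computing the exponentially small quadrupole moment of two distant hydrogen atoms.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:almost} contains two estimates on almost minimizers, and the remaining sections contain the proofs of the theorems.

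\section{Main results}\label{sec:main}

\subsection{Hartree-Fock theory and its minimax levels}
As in~\cite{Lewin18}, all functions are real and there is no spin. Let
$$V(x)=-\sum_{m=1}^M\frac{z_m}{|x-R_m|},\qquad z_m>0,\qquad Z=\sum_{m=1}^Mz_m,$$
and, for $\Psi\in H^1(\R^{3n})$,
$$\cE^V(\Psi)=\int_{\R^{3n}}|\nabla\Psi|^2+\Big(\sum_jV(x_j)+\sum_{j<l}\frac1{|x_j-x_l|}\Big)\Psi^2.$$
We call $\cM_n\subset H^1(\R^{3n})$ the manifold of Slater determinants $\Phi=\phi_1\wedge\cdots\wedge\phi_n$ with orthonormal orbitals $\phi_j\in H^1(\R^3)$, and we set $J^V(n)=\inf_{\cM_n}\cE^V$, $J^V(0)=0$. The projection on the span of the orbitals is $\gamma_\Phi$, the density is $\rho_\Phi=\sum_j\phi_j^2$, and
$$W_\Phi=V+\rho_\Phi\cou,\qquad h_\Phi f=(-\Delta+W_\Phi)f-\sum_j\big((\phi_jf)\cou\big)\phi_j .$$
If $\psi$ is normalized and orthogonal to the $\phi_j$, then
\begin{equation}
\cE^V(\Phi\wedge\psi)=\cE^V(\Phi)+\ps{\psi,h_\Phi\psi},\qquad -\Delta+V\leq h_\Phi\leq-\Delta+W_\Phi.
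\label{eq:add}
\end{equation}
The orbitals of a critical point $\Psi$ of $\cE^V$ on $\cM_N$ can be chosen to satisfy $h_\Psi\phi_j=\mu_j\phi_j$. If $\Phi$ is obtained by removing $\phi_j$, then $h_\Phi\phi_j=\mu_j\phi_j$ and $\cE^V(\Psi)=\cE^V(\Phi)+\mu_j$.

The genus $\gen(A)$ of a compact symmetric set $A\subset\cM_N$ is the least $p$ for which there is an odd continuous map $A\to\R^p\setminus\{0\}$. The minimax levels of~\cite{Lewin18} are
$$b_k^V(N)=\inf_{\gen(A)\geq k}\max_A\cE^V,\qquad c_k^V(N)=\inf_{\substack{f:\,\bS^{k-1}\to\cM_N\\ \text{odd, continuous}}}\max_{f(\bS^{k-1})}\cE^V.$$
Both are non-decreasing in $k$. We use the following known facts.

\begin{theorem}[Ground states and excited states~\cite{LieSim,Lions,Friesecke,Lewin11,Lewin18}]\label{thm:known}\
\begin{enumerate}
\item[(a)] We have $J^V(n)\leq J^V(n-1)$, with strict inequality if $n<Z+1$. When the inequality is strict, the minimizing sequences for $J^V(n)$ are precompact in $H^1(\R^{3n})$.
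\item[(b)] We have $b_k^V(N)\leq c_k^V(N)\leq J^V(N-1)$, and both sequences converge to $J^V(N-1)$. Each of these levels which is strictly below $J^V(N-1)$ is a critical value of $\cE^V$ on $\cM_N$.
\end{enumerate}
\end{theorem}

Let $\lambda_j(h)$ be the $j$th min-max value of an operator $h$. The odd map $\psi\mapsto\Phi\wedge\psi$ and~\eqref{eq:add} give
\begin{equation}
c_k^V(N)\leq\cE^V(\Phi)+\lambda_{k+N-1}(h_\Phi)\qquad\text{for every }\Phi\in\cM_{N-1}.
\label{eq:frozen}
\end{equation}

\subsection{The critical dipole moment}
For $d\geq0$, let $\Lambda_1(d)\leq\Lambda_2(d)\leq\cdots$ be the eigenvalues of $-\Delta_{\bS^2}+d\cos\vartheta$, repeated according to multiplicity, and put
$$\nu(d)=\sum_{j\geq1}\sqrt{\big(-\Lambda_j(d)-1/4\big)_+}\,.$$
The function $\Lambda_1$ is concave, satisfies $\Lambda_1\leq\Lambda_1(0)=0$, and tends to $-\infty$. Hence there is a unique $d_c>0$ with $\Lambda_1(d_c)=-1/4$, and $\nu(d)>0$ exactly when $d>d_c$. Numerically $d_c\simeq1.2786$ in our units, which is about $1.625$ Debye. The following is a special case of~\cite[Thm.~1]{HasMar}.

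\begin{theorem}[Linear counting law~\cite{HasMar}]\label{thm:HM}
Let $U\in L^\infty(\R^3)$ satisfy $U(x)=-a\cdot x/|x|^3+O(|x|^{-2-\sigma})$ at infinity, with $a\in\R^3$ and $\sigma>0$. For $0<\eps\leq1$, the number of eigenvalues of $-\Delta+U$ below $-\eps$ is $\frac{\nu(|a|)}{2\pi}\log\frac1\eps+O(1)$.
\end{theorem}

When $N=Z+1$, we call $\cG\subset\cM_{N-1}$ the set of minimizers for $J^V(N-1)$, that is, the ground states of the neutral molecule. We define
$$d(\Phi)=\sum_{m=1}^Mz_mR_m-\int_{\R^3}x\,\rho_\Phi(x)\,dx,\qquad \boxed{d_*=\max_{\Phi\in\cG}|d(\Phi)|.}$$
The maximum exists because $\cG$ is compact and its elements decay exponentially, uniformly (Lemma~\ref{lem:tail}).

\subsection{Excited states of negative ions}
\subsubsection{A necessary and sufficient condition}
Our main result extends~\cite[Thm.~5]{Lewin18} to its exact range of validity.

\begin{theorem}[Infinitely many levels below the threshold]\label{thm:main}
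For $N\geq2$ and any nuclei, the following are equivalent:
\begin{enumerate}
\item[(i)] $c_k^V(N)<J^V(N-1)$ for all $k\geq1$;
\item[(ii)] $b_k^V(N)<J^V(N-1)$ for all $k\geq1$;
\item[(iii)] $J^V(N-1)$ has a minimizer $\Phi$ such that $h_\Phi$ has infinitely many negative eigenvalues;
\item[(iv)] either $N<Z+1$, or $N=Z+1$ and $d_*>d_c$.
\end{enumerate}
If they hold, $J^V(N)$ has a minimizer and there are infinitely many critical values below $J^V(N-1)$, converging to $J^V(N-1)$. If they fail, $b_k^V(N)=c_k^V(N)=J^V(N-1)$ for all large $k$.
\end{theorem}

The core of this statement is the case $N=Z+1$, for which we also find the size of the levels.

\begin{theorem}[Singly charged negative ions]\label{thm:anion}
Let $N=Z+1$. If $d_*\leq d_c$, then $b_k^V(N)=c_k^V(N)=J^V(N-1)$ for all large $k$. If $d_*>d_c$, there is $C>0$ such that, for all $k\geq1$,
$$\boxed{\frac1C\,e^{-\frac{2\pi k}{\nu(d_*)}}\leq J^V(N-1)-c_k^V(N)\leq J^V(N-1)-b_k^V(N)\leq C\,e^{-\frac{2\pi k}{\nu(d_*)}}.}$$
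\end{theorem}

\subsubsection{Polar molecules}
The condition $d_*>d_c$ can be met with unit charges.

\begin{theorem}[Hydrogen clusters with a large dipole]\label{thm:polar}
For every $d>0$ there are $M\geq1$ and distinct points $R_1,\dots,R_M$ such that, with $z_1=\cdots=z_M=1$, every minimizer $\Phi$ for $J^V(M)$ satisfies $|d(\Phi)|>d$. For $d=d_c$, the ion with $N=M+1$ electrons therefore has infinitely many Hartree-Fock excited states below $J^V(N-1)$.
\end{theorem}

Thus the statement expected in~\cite{Lewin18} is true for $N>Z+1$ and false in general for $N=Z+1$.

\begin{remark}[Fractional charges]
Take $N=M=2$, $z_1>z_2$ and $z_1+z_2=1$. The one-electron ground state is unique up to sign, and $d_*$ is a continuous function of $R=|R_1-R_2|$ which vanishes at $R=0$. As $R\to\infty$ the electron concentrates at $R_1$, and $d_*\sim z_2R$ by Lemma~\ref{lem:tail}. So every value of $d_*$ occurs, including $d_c$.\qed
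\end{remark}

\begin{remark}[Atoms]
If the nuclei have a center of inversion and the neutral ground state is unique up to sign, then $d_*=0$. This covers H$^-$. In general a Hartree-Fock atom may break the inversion symmetry, and we do not know whether $d_*\leq d_c$ for all atoms. By Theorem~\ref{thm:main}, this inequality is exactly what is needed for the expected statement to hold when $M=1$.\qed
\end{remark}

\subsubsection{Other critical values}
There may be critical values which are not minimax levels. For these we have a partial converse. We write $\dot H^1=\{u\in L^6(\R^3):\nabla u\in L^2\}$.

\begin{theorem}[Finitely many critical values]\label{thm:finite}
Let the $z_m$ be integers, $N=Z+1$ and $d_*<d_c$. Assume that, for every $\Phi\in\cG$, the equation $h_\Phi u=0$ has no solution $u\in\dot H^1\setminus\{0\}$. Then $\cE^V$ has only finitely many critical values on $\cM_N$ below $J^V(N-1)$.
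\end{theorem}

We do not know if Theorem~\ref{thm:finite} remains true with a zero-energy solution, or at $d_*=d_c$. Theorems~\ref{thm:main} and~\ref{thm:anion} have no such restriction.

\section{Two estimates on almost minimizers}\label{sec:almost}

From now on $\|\cdot\|$ is the $L^2$ norm, $\ps x=(1+|x|^2)^{1/2}$, $B_r$ is the ball of radius $r$ centered at $0$, and $D(f,g)=\iint f(x)g(y)|x-y|^{-1}dx\,dy$.

For a finite-rank operator $\gamma=\sum_jt_j|f_j\rangle\langle f_j|$ with orthonormal $f_j\in H^1$ and $0\leq t_j\leq1$, let
$$\cE^V(\gamma)=\tr(-\Delta+V)\gamma+\frac12\iint\frac{\gamma(x,x)\gamma(y,y)-\gamma(x,y)^2}{|x-y|}\,dx\,dy.$$
The last integrand is non-negative, and $\cE^V(\gamma_\Phi)=\cE^V(\Phi)$. This expression is affine in each $t_j$. It is therefore the mean energy of the Slater determinant obtained by keeping each $f_j$ independently with probability $t_j$, as in~\cite{Lewin11}. If $K$ is the number of orbitals kept, then
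\begin{equation}
\cE^V(\gamma)\geq\mathbb E\,J^V(K),\qquad \mathbb E\,K=\tr\gamma.
\label{eq:random}
\end{equation}

\begin{lemma}[Decay]\label{lem:tail}
Assume that $J^V(n-1)-J^V(n)\geq g>0$ and let $r(x)=\min_m|x-R_m|$. There are $C,c>0$, depending only on $n$, $Z$ and $g$, such that for all $\Phi\in\cM_n$ and $\ell\geq0$,
$$m(\ell):=\int_{r(x)>\ell}\rho_\Phi\leq C\big(\cE^V(\Phi)-J^V(n)+e^{-c\ell}\big).$$
\end{lemma}

\begin{proof}
Choose $L$ with $Z/L+\pi^2/(4L^2)\leq g/(2n)$. For $\ell\geq L$, take $\chi^2+\eta^2=1$ with $\chi=1$ on $\{r\leq\ell\}$, $\chi=0$ on $\{r\geq\ell+L\}$ and $|\nabla\chi|^2+|\nabla\eta|^2\leq\pi^2/(4L^2)$. The IMS formula and the positivity of the pair density give
$$\cE^V(\Phi)\geq\cE^V(\chi\gamma_\Phi\chi)+\int\big(V\eta^2-|\nabla\chi|^2-|\nabla\eta|^2\big)\rho_\Phi\geq\cE^V(\chi\gamma_\Phi\chi)-\frac g{2n}m(\ell).$$
For $\chi\gamma_\Phi\chi$ we have $K\leq n$, and the probability that $K<n$ is at least $\mathbb E(n-K)/n\geq m(\ell+L)/n$. By~\eqref{eq:random},
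$$m(\ell+L)\leq\frac ng\big(\cE^V(\Phi)-J^V(n)\big)+\frac12m(\ell),$$
and it remains to iterate.
\end{proof}

Fix $r_0\geq1$ such that all the nuclei lie in $B_{r_0/2}$. If $n<Z+1$, the minimizers $\Phi$ for $J^V(n)$ satisfy, uniformly,
\begin{equation}
W_\Phi(x)=-\frac{Z-n}{|x|}-\frac{d(\Phi)\cdot x}{|x|^3}+O(|x|^{-3}),\qquad|x|\geq r_0.
\label{eq:multipole}
\end{equation}
To see this, expand $|x-y|^{-1}$ for $|y|\leq|x|/2$. The rest of the integral is exponentially small by Lemma~\ref{lem:tail} and Hardy's inequality.

\begin{lemma}[\L ojasiewicz inequality]\label{lem:loja}
Let $n<Z+1$. There are $C$ and $\theta\geq2$ such that, for every $\Phi\in\cM_n$, one can find a minimizer $\Phi_0$ and orbitals $\phi_j$ of $\Phi$ and $\phi_j^0$ of $\Phi_0$ with
$$\sum_j\|\phi_j-\phi_j^0\|\leq C\big(\cE^V(\Phi)-J^V(n)\big)^{1/\theta}.$$
\end{lemma}

\begin{proof}
We use the Lyapunov-Schmidt reduction, as in~\cite{Simon}. By Theorem~\ref{thm:known}(a), it is enough to work near a fixed minimizer $\Phi_*$. Its orbitals satisfy $h_{\Phi_*}f_j=\mu_jf_j$ with $\mu_j\leq J^V(n)-J^V(n-1)<0$. A neighborhood of $\Phi_*$ is parametrized by normalizing $\bigwedge_j(f_j+u_j)$, where $u$ is small in
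$$X=\{u\in H^1(\R^3)^n:\ u_j\perp f_l\text{ for all }j,l\}.$$
In this chart $\cE^V-J^V(n)$ is a quotient of continuous polynomials, hence an analytic function $F\geq0$. Its quadratic part is
$$\sum_j\ps{u_j,(h_{\Phi_*}-\mu_j)u_j}+\frac12\iint\frac{\kappa(x,x)\kappa(y,y)-\kappa(x,y)^2}{|x-y|}\,dx\,dy,$$
where $\kappa(x,y)=\sum_j\big(u_j(x)f_j(y)+f_j(x)u_j(y)\big)$. This is $\sum_j\big(\|\nabla u_j\|^2+|\mu_j|\|u_j\|^2\big)$ plus a compact form. Indeed $V$ and $(f_jf_l)\cou$ are form-compact, and $u\mapsto f_ju$ is compact from $H^1$ to $L^{6/5}$.

So the Hessian has a finite-dimensional kernel $X_0$ and is coercive on the orthogonal complement $X_1$. The implicit function theorem gives an analytic map $Y:X_0\to X_1$ near $0$ such that
$$F(v+y)\geq F(v+Y(v))+c\|y-Y(v)\|_X^2$$
for small $v\in X_0$ and $y\in X_1$. By \L ojasiewicz's inequality in finite dimension~\cite{Loj}, the analytic function $v\mapsto F(v+Y(v))$ is bounded below, near $0$, by a constant times a power of the distance to its zero set. Thus $F(u)\geq c\operatorname{dist}(u,F^{-1}(0))^\theta$ near $0$. The zeros of $F$ are minimizers and orthonormalization is locally Lipschitz, which proves the lemma.
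\end{proof}

\section{Proof of Theorem~\ref{thm:anion} on singly charged ions}

In this section $N=Z+1$, $J=J^V(N-1)$ and $\nu=\nu(d_*)$.

\subsection{Upper bound on the levels}
Take $\Phi\in\cG$ with $|d(\Phi)|=d_*$. Then $h_\Phi\leq-\Delta+U$, where $U=W_\Phi$ outside $B_{r_0}$ and $U=\rho_\Phi\cou$ inside. The potential $U$ is bounded. By~\eqref{eq:multipole} and Theorem~\ref{thm:HM}, $h_\Phi$ has at least $\frac\nu{2\pi}\log\frac1\eps-C$ eigenvalues below $-\eps$. When $\nu>0$, \eqref{eq:frozen} gives
\begin{equation}
J-c_k^V(N)\geq C^{-1}e^{-2\pi k/\nu}.
\label{eq:upper}
\end{equation}

\subsection{The polarization of the neutral molecule}
The next lemma says that, for a slow electron, the relaxation of the other $N-1$ electrons costs no more than a short-range potential.

\begin{lemma}[Effective one-particle bound]\label{lem:effective}
There are $T_0,C>0$ and $0<\sigma\leq1$ with the following property. Let $\Phi\in\cM_{N-1}$ and let $\psi$ be normalized and orthogonal to its orbitals. If $T:=\|\nabla\psi\|^2\leq T_0$ and $\cE^V(\Phi\wedge\psi)\leq J$, then $\cE^V(\Phi)\leq J+2Z\sqrt T$ and, for some $\Phi_0\in\cG$,
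\begin{equation}
\cE^V(\Phi\wedge\psi)-J\geq\int|\nabla\psi|^2+\int W_{\Phi_0}\psi^2-C\int\frac{\psi^2}{\ps x^{2+\sigma}}.
\label{eq:effective}
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\psi^2\cou$. Hardy's inequality gives
$$0\leq U\leq2\sqrt T,\qquad|\nabla U|\leq4T.$$
In particular $\int V\psi^2\geq-2Z\sqrt T$, and~\eqref{eq:add} shows that $\delta:=\cE^V(\Phi)-J\leq2Z\sqrt T$. We may assume $\delta\leq1$. Take $\Phi_0$, $\phi_j$ and $\phi_j^0$ from Lemma~\ref{lem:loja}. Then
\begin{multline*}
\cE^V(\Phi\wedge\psi)-J=\delta+T+\int W_{\Phi_0}\psi^2\\+\int U(\rho_\Phi-\rho_{\Phi_0})-\sum_jD(\phi_j\psi,\phi_j\psi).
\end{multline*}
Let $\ell=T^{-1/(2\theta)}$. By Lemma~\ref{lem:tail}, $\rho_\Phi+\rho_{\Phi_0}$ has mass at most $C(\delta+T)$ outside $B_\ell$. The two densities have the same integral, so we can replace $U$ by $U-U(0)$ and get
$$\Big|\int U(\rho_\Phi-\rho_{\Phi_0})\Big|\leq CT\ell\,\delta^{1/\theta}+C\sqrt T(\delta+T).$$

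For the exchange term, we have $D(f\psi,f\psi)\leq\int Uf^2$ by the Cauchy-Schwarz inequality, and $D(f\psi,f\psi)\leq C\|f\psi\|_{L^{6/5}}^2$ by the Hardy-Littlewood-Sobolev inequality. With H\"older's and Sobolev's inequalities,
$$D(f\psi,f\psi)\leq C\min\Big\{\|\ps x^2f\|_{L^3}^2\|\ps x^{-2}\psi\|^2,\ T\|f\|_{L^{3/2}}^2,\ \sqrt T\|f\|^2\Big\}.$$
We use these three bounds for $f=\phi_j^0$, $f=(\phi_j-\phi_j^0)1_{B_\ell}$ and $f=(\phi_j-\phi_j^0)1_{\R^3\setminus B_\ell}$, respectively. The norm $\|\ps x^2\phi_j^0\|_{L^3}$ is bounded uniformly, by Lemma~\ref{lem:tail} and interpolation with $L^6$. Hence
$$D(\phi_j\psi,\phi_j\psi)\leq C\int\frac{\psi^2}{\ps x^4}+CT\ell\,\delta^{2/\theta}+C\sqrt T(\delta+T).$$
Put $\sigma=1/(\theta-1)$. By Young's inequality, $CT\ell\,\delta^{1/\theta}\leq\delta/2+C'T^{1+\sigma/2}$. For $T_0$ small, all the multiples of $\delta$ are absorbed and we find
\begin{equation}
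0\geq\cE^V(\Phi\wedge\psi)-J\geq T+\int W_{\Phi_0}\psi^2-C\int\frac{\psi^2}{\ps x^4}-CT^{1+\sigma/2}.
\label{eq:almost}
\end{equation}

Let $I=\int\ps x^{-2}\psi^2$. By~\eqref{eq:multipole} and Hardy's inequality near the nuclei, $\int|W_{\Phi_0}|\psi^2\leq T/4+CI$. So~\eqref{eq:almost} forces $T\leq CI$ when $T_0$ is small. Jensen's inequality for the probability measure $\psi^2dx$ then gives
$$T^{1+\sigma/2}\leq CI^{1+\sigma/2}\leq C\int\ps x^{-2-\sigma}\psi^2,$$
and~\eqref{eq:effective} follows.
\end{proof}

\subsection{Separating the last electron}
For $\Psi\in\cM_N$, let $T_1(\Psi)\leq T_2(\Psi)\leq\cdots$ be the eigenvalues of the form $\|\nabla\psi\|^2$ on the $N$-dimensional space $\operatorname{ran}\gamma_\Psi$.

\begin{lemma}\label{lem:split}
For every sufficiently small $T_0>0$ there is a finite-rank projection $\Pi$ on $L^2(\R^{3N})$ such that $T_1(\Psi)\leq T_0<T_2(\Psi)$ whenever $\Psi\in\cM_N$, $\Pi\Psi=0$ and $\cE^V(\Psi)\leq J$.
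\end{lemma}

\begin{proof}
Removing two orbitals with~\eqref{eq:add} gives $J\geq J^V(N-2)-4Z\sqrt{T_2(\Psi)}$. Since $J^V(N-2)>J$, this bounds $T_2$ from below.

If no $\Pi$ gives $T_1\leq T_0$, there is a sequence $\Psi_i\wto0$ with $\cE^V(\Psi_i)\leq J$ and $T_1(\Psi_i)>T_0$. Along a subsequence the orbitals converge weakly in $H^1$. Their limits have zero exterior product, so they are linearly dependent. Hence there are normalized $\psi_i\in\operatorname{ran}\gamma_{\Psi_i}$ with $\psi_i\wto0$ in $H^1$. By~\eqref{eq:add}, $\|\nabla\psi_i\|^2\leq-\int V\psi_i^2\to0$, a contradiction.
\end{proof}

For such a $\Psi$ we write $\Psi=\Phi\wedge\psi$, where $\psi$ is the normalized eigenvector for the simple eigenvalue $T_1(\Psi)$ and the orbitals of $\Phi$ are orthogonal to $\psi$. The pair $(\Phi,\psi)$ is unique up to a common sign, and it can be chosen continuous in $H^1$ locally in $\Psi$.

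Since $\cG$ is compact, there is a finite-rank projection $\Pi'$ on $L^2(\R^{3(N-1)})$ with $\|\Pi'\Phi_0\|\geq1/2$ on $\cG$. We fix $T_0$ so small that Lemmas~\ref{lem:effective} and~\ref{lem:split} apply, and that $\cE^V(\Phi)\leq J+2Z\sqrt{T_0}$ implies $\Pi'\Phi\neq0$.

\subsection{The genus of the sublevel sets}
Let $0<\eps\leq1$ and let $A\subset\{\cE^V<J-\eps\}$ be a compact symmetric subset of $\cM_N$. We claim that
\begin{equation}
\gen(A)\leq\frac\nu{2\pi}\log\frac1\eps+C,
\label{eq:genus}
\end{equation}
with $C$ independent of $A$ and $\eps$.

Take smooth radial functions with $\chi^2+\eta^2=1$, $\chi=1$ on $B_{r_0}$ and $\chi=0$ outside $B_{2r_0}$. For $\Psi=\Phi\wedge\psi\in A\cap\ker\Pi$, let
$$u=\eta\psi,\qquad F(u)=\int\frac x{|x|^3}\,u(x)^2\,dx\in\R^3.$$
By~\eqref{eq:effective}, \eqref{eq:multipole} and the IMS formula, there is $C_1$ such that
\begin{multline}
-\eps>\Big[\frac12\|\nabla(\chi\psi)\|^2-C_1\|\chi\psi\|^2\Big]\\
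+\Big[\|\nabla u\|^2-d_*|F(u)|-C_1\int\frac{u^2}{\ps x^{2+\sigma}}\Big].
\label{eq:brackets}
\end{multline}
The minimizer $\Phi_0$, which need not depend continuously on $\Psi$, has now disappeared. Introduce the operators
$$L_0=-\Delta-\frac{C_1}{\ps x^{2+\sigma}},\qquad L_\omega=L_0-d_*\frac{\omega\cdot x}{|x|^3}1_{\{|x|\geq r_0\}},\quad\omega\in\bS^2.$$
The second bracket in~\eqref{eq:brackets} equals $\ps{u,L_0u}$ if $F(u)=0$. Otherwise it equals $\ps{u,L_{\omega(u)}u}$, with $\omega(u)=F(u)/|F(u)|$.

Let $P_{\rm in}$ be the spectral projection of the Dirichlet Laplacian of $B_{2r_0}$ on $[0,2C_1]$, let $P_0=1_{(-\infty,0)}(L_0)$, and let $P_\omega=1_{(-\infty,-\eps)}(L_\omega)$. The first two have finite rank and do not depend on $\eps$. By Theorem~\ref{thm:HM}, $P_\omega$ has rank $p\leq\frac\nu{2\pi}\log\frac1\eps+C$. The $P_\omega$ are conjugate under rotations, so their ranges form a real vector bundle of rank $p$ over $\bS^2$.

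There is a continuous family of linear isometries $\iota_\omega:\operatorname{ran}P_\omega\to\R^{p+2}$. Indeed, the bundle is trivial on each closed hemisphere. A choice of $\iota_\omega$ on the upper one gives, along the equator and in the trivialization of the lower one, a loop of orthonormal $p$-frames in $\R^{p+2}$. The Stiefel manifold of such frames is simply connected, so the loop extends to the lower hemisphere.

Now define
$$\Theta(\psi)=\Big(P_{\rm in}(\chi\psi),\ P_0u,\ |F(u)|\,\iota_{\omega(u)}P_{\omega(u)}u\Big),$$
with the last entry equal to $0$ when $F(u)=0$. This is an odd continuous function of $\psi$, with values in a space of dimension at most $p+C$. If $\Theta(\psi)$ were zero, the first bracket in~\eqref{eq:brackets} would be non-negative and the second would be at least $-\eps$. So $\Theta(\psi)\neq0$.

It remains to remove the sign ambiguity in $(\Phi,\psi)$. Multiplication of real polynomials gives a bilinear map $\star:\R^l\times\R^{l'}\to\R^{l+l'-1}$ without zero divisors. Therefore
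$$\Psi\longmapsto(\Pi'\Phi)\star\Theta(\psi)$$
is well defined, continuous, odd and nowhere zero on $A\cap\ker\Pi$. Extend it to a continuous map on $A$ by Tietze's theorem, and let $G$ be the odd part of the extension. The odd map $\Psi\mapsto(\Pi\Psi,G(\Psi))$ does not vanish on $A$ and takes its values in a space of dimension at most $p+C$. This proves~\eqref{eq:genus}.

Consequently, $b_k^V(N)<J-\eps$ implies $k\leq\frac\nu{2\pi}\log\frac1\eps+C$. If $d_*\leq d_c$, then $\nu=0$ and $b_k^V(N)=J$ for $k>C$. If $d_*>d_c$, we obtain $J-b_k^V(N)\leq Ce^{-2\pi k/\nu}$. Together with~\eqref{eq:upper} and Theorem~\ref{thm:known}(b), this concludes the proof.\qed

\section{Proof of Theorem~\ref{thm:main}}

Let $J=J^V(N-1)$. The implication (iv)$\Rightarrow$(iii) follows from~\eqref{eq:add} and~\eqref{eq:multipole}: there is an attractive Coulomb tail when $N<Z+1$, and Theorem~\ref{thm:HM} applies as above when $N=Z+1$. Next, (iii)$\Rightarrow$(i) is~\eqref{eq:frozen}, and (i)$\Rightarrow$(ii) is clear. The last two assertions of the theorem follow from Theorem~\ref{thm:known}, since $c_1^V(N)=J^V(N)$. In view of Theorem~\ref{thm:anion}, it only remains to show that (ii) fails when $N>Z+1$.

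We adapt the geometric argument of the linear theory~\cite{Zhislin,Sigal}, with a partition of unity which preserves Slater determinants. We first claim that there are $c,R_0>0$ such that
\begin{equation}
\cE^V(\Phi)+W_\Phi(y)\geq J+\frac cR
\label{eq:repulsive}
\end{equation}
whenever $R\geq R_0$, $R\leq|y|\leq2R$, and $\Phi\in\cM_{N-1}$ has its density supported in $\overline{B_{2R}}$.

Take $c=(N-1-Z)/7$ and suppose that~\eqref{eq:repulsive} fails along a sequence $(R_i,y_i,\Phi_i)$ with $R_i\to\infty$. Since $W_{\Phi_i}(y_i)\geq V(y_i)\to0$, the sequence $\Phi_i$ is minimizing. Along a subsequence its orbitals converge weakly, and the limit $\gamma$ of $\gamma_{\Phi_i}$ has rank at most $N-1$ and satisfies $\cE^V(\gamma)\leq J$. By~\eqref{eq:random}, $J^V(K)=J$ almost surely. For an integer $K<Z$ we have $J^V(K)>J^V(K+1)\geq J$. Hence $K\geq Z$ almost surely and $m:=\tr\gamma\geq Z$. A charge $m$ stays at finite distance, and the rest is within distance $3|y_i|$ of $y_i$. Therefore
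$$\liminf_{i\to\infty}|y_i|\,W_{\Phi_i}(y_i)\geq-Z+m+\frac{N-1-m}3\geq\frac{N-1-Z}3>2c,$$
which contradicts the choice of the sequence.

Let $\zeta(r)$ be the multiple of $(r-1)_+(2-r)_+$ with $\int\zeta^2\,dr/r=1$, and let $\chi(r)=(\int_r^\infty\zeta(t)^2\,dt/t)^{1/2}$. Both functions are Lipschitz. Set
$$G_0=\prod_{j=1}^N\chi(|x_j|/R_0),\qquad G_{i,R}=\zeta(|x_i|/R)\prod_{j\neq i}\chi(|x_j|/R).$$
Differentiating $\prod_j\chi(|x_j|/R)^2$ with respect to $R$, we see that
$$G_0^2+\sum_{i=1}^N\int_{R_0}^\infty G_{i,R}^2\,\frac{dR}R=1.$$
The localization error in the corresponding IMS formula is
$$|\nabla G_0|^2+\sum_{i=1}^N\int_{R_0}^\infty|\nabla G_{i,R}|^2\,\frac{dR}R\leq\frac C{(R_0+\max_j|x_j|)^2},$$
which is at most $C/R^2$ on the support of $G_{i,R}$.

Let $\Psi\in\cM_N$. For almost every fixed $x_i$, the function $G_{i,R}\Psi$ of the other variables is a multiple of a Slater determinant, because every $(N-1)$-vector in a space of dimension $N$ is decomposable. Dropping the kinetic energy in $x_i$ and using~\eqref{eq:repulsive}, we get
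$$\cE^V(G_{i,R}\Psi)\geq(J+c/R)\|G_{i,R}\Psi\|^2.$$
For $R_0$ large, $c/R$ dominates the localization error, and so
$$\cE^V(\Psi)-J\geq\frac12\|\nabla(G_0\Psi)\|^2-C\|G_0\Psi\|^2.$$
The right side is non-negative if $G_0\Psi$ is orthogonal to the first $p$ Dirichlet eigenfunctions of $(B_{2R_0})^N$, for some fixed $p$. These $p$ scalar products define an odd map from $\{\cE^V<J\}$ to $\R^p\setminus\{0\}$. Hence $b_k^V(N)=J$ for $k>p$.\qed

\section{Proof of Theorem~\ref{thm:polar} on hydrogen clusters}

We show that two distant atoms have a non-zero quadrupole moment, that this polarizes a third atom, and that the resulting dipoles can be added. All the nuclear charges are equal to $1$.

The hydrogen ground state is $\phi(y)=(8\pi)^{-1/2}e^{-r/2}$, where $r=|y|$. Its energy is $-1/4$ and the next eigenvalue is $-1/16$. We have
\begin{equation}
\Big(-\Delta-\frac1r+\frac14\Big)(P\phi)=(-\Delta P+\partial_rP)\,\phi.
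\label{eq:conj}
\end{equation}
Following Dalgarno and Lewis~\cite{DalLew}, we introduce
$$q_1=y_3,\quad q_2=y_3^2-\frac{y_1^2+y_2^2}2,\quad P_1=\Big(\frac r2+2\Big)q_1,\quad P_2=\Big(\frac r3+1\Big)q_2,$$
which satisfy $-\Delta P_j+\partial_rP_j=q_j$.

\subsection{Distant hydrogen atoms}
For functions $f_1,\dots,f_M$ which are not necessarily orthonormal, we define $h_f$ by the same formula as $h_\Phi$.

\begin{lemma}\label{lem:stable}
Let $M\in\{2,3\}$. There are $R_0,\eta,C>0$ such that the following holds when the distances between the nuclei are at least $R_0$.
\begin{enumerate}
\item[(a)] The function $k\mapsto J^V(k)+k/8$ attains its minimum only at $k=M$. The minimizer $\Phi$ for $J^V(M)$ is unique up to sign.
\item[(b)] Let $\|f_m-\phi(\cdot-R_m)\|_{H^1}\leq\eta$ for all $m$. Assume that the Gram matrix of the $f_m$ is within $\delta$ of the identity, and that each $h_ff_m$ is within $H^{-1}$-distance $\delta$ of the span of $f_1,\dots,f_M$. Then the orbitals $\alpha_m$ of $\Phi$ obtained by symmetric orthonormalization of the $\gamma_\Phi f_m$ satisfy $\|\alpha_m-f_m\|_{H^1}\leq C\delta$.
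\end{enumerate}
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $R_0\to\infty$ and $\eta\to0$. By IMS localization, $-\Delta+V$ has $M$ eigenvalues $-1/4+o(1)$, whose spectral subspace is close to the span of the $\phi(\cdot-R_m)$, and the rest of its spectrum lies above $-1/16-o(1)$. Dropping the repulsion gives lower bounds on all the $J^V(k)$, while $J^V(M)\leq-M/4+o(1)$. This proves the first assertion of (a).

For (b), we may assume that the $f_m$ are orthonormal, since orthonormalization changes $f_m$ and $h_ff_m$ by $O(\delta)$. Let $H$ be the $M$-particle Hamiltonian, $\Xi_0=\bigwedge_mf_m$ and $E_0=\cE^V(\Xi_0)$. Then $\|(H-E_0)\Xi_0\|_{H^{-1}}=o(1)$. The gap of the non-interacting Hamiltonian and the positivity of the repulsion give $\ps{\Xi',(H-E_0)\Xi'}\geq c\|\Xi'\|_{H^1}^2$ for all antisymmetric $\Xi'\perp\Xi_0$.

In particular, a minimizer is not orthogonal to $\Xi_0$. It is thus a multiple of $\Xi=\bigwedge_m(f_m+u_m)=\Xi_0+\Xi'$, with $u_m\perp f_l$ for all $m,l$, and
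$$0\geq\ps{\Xi,(H-E_0)\Xi}\geq c\|\Xi'\|_{H^1}^2+2\ps{\Xi',(H-E_0)\Xi_0}.$$
We recover $u_m$ by contracting $\Xi'$ with the $f_l$, $l\neq m$. Hence $\|u\|_{H^1}\leq C\|\Xi'\|_{H^1}=o(1)$. In the last scalar product, the terms linear in $u$ give $\sum_m\ps{u_m,h_ff_m}=O(\delta\|u\|_{H^1})$ and the others give $o(1)\|u\|_{H^1}^2$. So $\|u\|_{H^1}\leq C\delta$, which proves (b) for every minimizer.

Taking $f_m=\phi(\cdot-R_m)$ shows that a minimizer has orbitals $o(1)$-close to these functions. Taking these orbitals as the $f_m$, with $\delta=0$, gives uniqueness.
\end{proof}

Part (a) implies $J^V(M-1)-J^V(M)\geq1/8$. Hence Lemma~\ref{lem:tail} applies with constants independent of the positions of the nuclei.

\subsection{The quadrupole moment of two atoms}
Put two nuclei at $R_\pm=\pm(R/2)e_3$ and let $\Phi$ be the neutral ground state. We use the notation
$$r_\pm=|x-R_\pm|,\quad h_\pm=-\Delta-\frac1{r_\pm},\quad a=\phi(\cdot-R_+),\quad b=\phi(\cdot-R_-).$$
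The harmonic polynomial $q(x)=q_2(x)-R^2/4$ vanishes at both nuclei, and $q=Rq_1(y)+q_2(y)$ for $y=x-R_+$. The quadrupole moment is $Q=\int q\rho_\Phi$.

\begin{lemma}\label{lem:quad}
As $R\to\infty$ we have
$$Q=-\frac{R^3}3D(ab,ab)+O(R^6e^{-R}),\qquad D(ab,ab)\geq cR^3e^{-R}\log R.$$
In particular, $Q<0$ for large $R$.
\end{lemma}

The logarithm is the one familiar from the Heitler-London exchange integral~\cite{Herring}.

\begin{proof}
\emph{Step 1: the overlap.} Let
$$s=r_++r_--R\geq0,\qquad\Omega=e^{-s/4},\qquad\eps=e^{-R/2},\qquad\delta=R^2\eps,$$
so that $ab=\eps e^{-s/2}/(8\pi)$. In the coordinates $s\geq0$ and $t=r_+-r_-\in[-R,R]$, the volume element is $(\pi/R)\,r_+r_-\,ds\,dt$, and $r_\pm\leq R+s$. Hence $\int\Omega\leq CR^2$ and $\int\Omega/r_\pm\leq CR$. The potential $U=\Omega\cou$ therefore satisfies $U(R_\pm)\leq CR$ and, since $\Omega\leq1$, also $U\leq CR^{4/3}$ and $|\nabla U|\leq CR^{2/3}$. It follows that
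\begin{equation}
\|Ua\|+\|Ub\|\leq CR,\qquad D(\Omega,\Omega)\leq CR^4.
\label{eq:U}
\end{equation}
On the cylinder $\{|x_3|\leq R/4,\ x_1^2+x_2^2\leq R\}$ we have $s\leq4$. Thus
$$D(ab,ab)\geq c\,\eps^2R^2\iint_{[-R/4,R/4]^2}\frac{dt\,dt'}{|t-t'|+2\sqrt R}\geq c\,\eps^2R^3\log R.$$

\emph{Step 2: the equation.} The potential of the atom at $R_-$ is
$$w=-\frac1{r_-}+b^2\cou=-\Big(\frac1{r_-}+\frac12\Big)e^{-r_-},\qquad|w|\leq C\Big(1+\frac1{r_-}\Big)b^2.$$
For $f=(a,b)$ we have $(h_f+1/4)a=wa-((ab)\cou)b=O(\delta)$ in $L^2$, and $\ps{a,b}=O(\delta)$. By Lemma~\ref{lem:stable}, $\Phi$ has orbitals
$$\alpha=a+\xi,\qquad\beta=b+\zeta,\qquad\|\xi\|_{H^1}\leq C\delta,$$
and uniqueness gives $\zeta(x)=\xi(-x)$. Note that $\ps{a,\xi}=-\|\xi\|^2/2=O(\delta^2)$. The Hartree-Fock equation for $\alpha$ reads
\begin{equation}
\Big(h_++\frac14\Big)\xi+w\alpha+\big((2b\zeta+\zeta^2)\cou\big)\alpha-\big((\alpha\beta)\cou\big)\beta=\mu\alpha+\tau\beta.
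\label{eq:alpha}
\end{equation}
The left side is $O(\delta)$ in $H^{-1}$, so $\mu=O(\delta)$. The two-body terms cancel in $\tau=\ps{\beta,h_\Phi\alpha}$, and therefore
\begin{align*}
\tau&=\ps{\beta,(-\Delta+V+1/4)\alpha}\\
&=-\ps{b,a/r_-}-\ps{\zeta,a/r_-}-\ps{b/r_+,\xi}+O(\delta^2)=O(\delta/R).
\end{align*}
Here we used Step 1 and $\|a/r_-\|\leq C/R$.

\emph{Step 3: a test function.} We look for $a'\perp a$ and $\kappa\in\R$ such that, with $b'(x)=a'(-x)$,
\begin{equation}
\Big(h_++\frac14\Big)a'+2\big((bb')\cou\big)a=(q+\kappa)a.
\label{eq:response}
\end{equation}
Without the second term, the solution is $P_+a$ with $P_+=RP_1(y)+P_2(y)$, which has norm $O(R)$. The Cauchy-Schwarz inequality gives $|(bb')\cou|\leq C\|b'\|/(1+r_-)$, so the second term has norm at most $C\|a'\|/R$. Since $h_++1/4$ is invertible on $a^\perp$, a contraction argument gives a solution $a'=(P_++p)a$ with
$$\|a'\|_{H^1}\leq CR,\qquad\|pa\|_{H^2}\leq C,\qquad|\kappa|\leq C.$$
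Moreover $|(h_++1/4)(pa)|\leq CRa$. On $\{r_+\geq4\}$ we have $1/4-1/r_+\geq0$ and, by~\eqref{eq:conj}, $(h_++1/4)(r_+a)=(1-2/r_+)a\geq a/2$. The maximum principle then yields $|p|\leq CR(1+r_+)$.

The identity $y_3+r_+=s(r_-+R-r_+)/(2R)$ shows that $0\leq y_3+r_+\leq s$. Thus $q_1(y)=-r_++O(s)$ and $q_2(y)=r_+^2+O(sr_+)$, so that
$$P_++p=S(r_+)+O\big(R^2(1+s)^3\big),\qquad S(r)=-\frac{Rr^2}2+\frac{r^3}3.$$
Since $S(r)+S(R-r)=-R^3/6$ and $r_-=R-r_++s$, we obtain
\begin{equation}
|a'b|\leq CR^3\eps\,\Omega,\qquad\Big|a'b+ab'+\frac{R^3}6ab\Big|\leq CR^2\eps\,\Omega.
\label{eq:pointwise}
\end{equation}

\emph{Step 4: conclusion.} We multiply~\eqref{eq:alpha} by $a'$ and integrate. By inversion symmetry, $D(aa',b\zeta)=D(bb',a\xi)$. Hence~\eqref{eq:response} gives
$$\ps{a',(h_++1/4)\xi}+2D(aa',b\zeta)=\ps{(q+\kappa)a,\xi}=\ps{qa,\xi}+O(\delta^2).$$
The other direct terms are $2D(a'\xi,b\zeta)+D(a'\alpha,\zeta^2)=O(R\delta^2)$. From~\eqref{eq:pointwise} and the bound on $w$,
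$$|\ps{a',wa}|\leq CR^3\eps^2\int\Big(1+\frac1{r_-}\Big)\Omega\leq CR\delta^2,\qquad|\ps{a'w,\xi}|\leq CR^3\eps\delta=CR\delta^2.$$
On the right side, $\ps{a',\alpha}=O(R\delta)$ and $\ps{a',\beta}=O(R^3\delta)$, so the total is $O(R^2\delta^2)$. Finally, the exchange term is
$$D(a'\beta,\alpha\beta)=D(a'b,ab)+D(a'b,a\zeta+b\xi)+D(a'b,\xi\zeta)+D(a'\zeta,\alpha\beta).$$
By~\eqref{eq:U} and~\eqref{eq:pointwise}, the second term is $O(R^4\eps\delta)=O(R^2\delta^2)$ and the third is $O(R^5\eps\delta^2)$. The fourth is $O(R\delta^2)$, because $|(\alpha\beta)\cou|\leq C\delta$. Altogether,
\begin{align*}
\ps{qa,\xi}&=D(a'b,ab)+O(R^2\delta^2)=\frac12D(a'b+ab',ab)+O(R^2\delta^2)\\
&=-\frac{R^3}{12}D(ab,ab)+O(R^2\delta^2).
\end{align*}
Since $\int qa^2=0$, we have $Q=2\int q\alpha^2=4\ps{qa,\xi}+2\int q\xi^2$. The last integral is $O(R^2\delta^2)$. This is clear on $B_{KR}$ for any fixed $K$, and outside this ball it follows from Lemma~\ref{lem:tail} if $K$ is large enough. As $R^2\delta^2=R^6e^{-R}$, the lemma is proved.
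\end{proof}

\subsection{A polar molecule with three atoms}
Fix $R$ large, so that $Q<0$ and $\|\xi\|_{H^1}\leq\eta$. Constants may now depend on $R$. By uniqueness, $\rho_\Phi$ is even and invariant under rotations about $e_3$. The multipole expansion is therefore
$$W_\Phi(x)=Q\frac{q_2(x)}{|x|^5}+O(|x|^{-5}).$$
Add a third nucleus at $R_3=Le_3$, with $L\to\infty$, and let $y=x-R_3$. For $|y|\leq L/2$,
$$W_\Phi(x)=QL^{-3}+\lambda y_3+O(L^{-5}\ps y^2),\qquad\lambda=-3QL^{-4}>0.$$
We apply Lemma~\ref{lem:stable}(b) with $R_1=R_+$, $R_2=R_-$ and
$$f_1=\alpha,\qquad f_2=\beta,\qquad f_3=\big(1-\lambda P_1(y)\big)\phi(y).$$
The products $f_1f_3$ and $f_2f_3$ are exponentially small in $L^1\cap L^2$, and $\|f_3\|^2=1+O(\lambda^2)$. By~\eqref{eq:conj}, the correction $-\lambda P_1\phi$ cancels the field $\lambda y_3$, so that
$$h_ff_3=(-1/4+QL^{-3})f_3+O(L^{-5})\quad\text{in }H^{-1}.$$
The potential $f_3^2\cou-1/|y|$ of the third atom is an exponentially decaying function of $y$ plus $O(\lambda/\ps y)$. Applied to $f_1$ or $f_2$, it gives $O(L^{-5})$. So the lemma holds with $\delta=CL^{-5}$, and the ground state $\Phi_A$ of the three atoms has orbitals $\alpha_m=f_m+O(L^{-5})$ in $H^1$.

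As the $\alpha_m$ are normalized,
$$d(\Phi_A)\cdot e_3=-\sum_{m=1}^3\int(x-R_m)_3\,\alpha_m^2=-\sum_{m=1}^3\int(x-R_m)_3\,f_m^2+O(L^{-5}).$$
Indeed $\|(x-R_m)f_m\|\leq C$, and $\int|x-R_m|(\alpha_m-f_m)^2=O(L^{-9})$ by Lemma~\ref{lem:tail}. The terms $m=1,2$ cancel by symmetry, and we are left with
$$d_A:=d(\Phi_A)\cdot e_3=2\lambda\int y_3P_1\phi^2+O(L^{-5})=-108\,Q\,L^{-4}+O(L^{-5}).$$
We fix $L$ such that $d_A>0$, and we call $V_A$ the potential of these three nuclei.

\subsection{Adding the dipoles}
Choose $n$ with $nd_A>d$, and let $V_t=\sum_{i=1}^nV_A(\cdot-ite_1)$ with $t\to\infty$. The copies are displaced orthogonally to $e_3$, so that a small transfer of charge between them has little effect on the third component of the dipole. An obvious trial state gives $\limsup J^{V_t}(3n)\leq nJ^{V_A}(3)$.

Let $\Phi_t$ be any minimizer for $J^{V_t}(k)$, where $k=3n-1$ or $k=3n$. Along a subsequence, its orbitals, recentered at the $i$th copy, converge weakly in $H^1$. They define finite-rank operators $0\leq\gamma_i\leq1$ with $\sum_i\tr\gamma_i\leq k$. The nuclear attraction passes to the limit. The kinetic and pair energies have non-negative integrands, which we restrict to large disjoint balls. With~\eqref{eq:random} and Lemma~\ref{lem:stable}(a), this gives
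$$\liminf_{t\to\infty}J^{V_t}(k)+\frac k8\geq\sum_{i=1}^n\Big(\cE^{V_A}(\gamma_i)+\frac{\tr\gamma_i}8\Big)\geq n\Big(J^{V_A}(3)+\frac38\Big).$$
For $k=3n-1$ we deduce that $J^{V_t}(3n-1)-J^{V_t}(3n)\geq1/8-o(1)$. Hence Lemma~\ref{lem:tail} applies to the neutral minimizers, uniformly in $t$.

For $k=3n$ there is equality throughout. For each $\gamma_i$ we then have $K=3$ almost surely, so $\gamma_i$ is a projection of rank $3$ with minimal energy. Thus $\gamma_i=\gamma_{\Phi_A}$, and the density of $\Phi_t$ converges locally in $L^1$ to $\rho_{\Phi_A}$ around each copy. Since $|x_3|\leq C+r(x)$ uniformly in $t$, Lemma~\ref{lem:tail} gives
$$\lim_{t\to\infty}d(\Phi_t)\cdot e_3=nd_A>d.$$
This holds for any choice of the minimizers $\Phi_t$, which proves the theorem with $M=3n$.\qed

\section{Proof of Theorem~\ref{thm:finite}}

By~\cite[Thm.~2.1]{Ashida}, for integer charges and any $\eps>0$, the critical points whose multipliers $\mu_j$ are all below $-\eps$ have only finitely many energies. If the theorem is false, there are therefore critical points $\Phi_i\wedge\psi_i$ with energy below $J=J^V(N-1)$ such that $h_{\Phi_i}\psi_i=\mu_i\psi_i$ and $\liminf\mu_i\geq0$. Since $J\leq\cE^V(\Phi_i)<J-\mu_i$, we have $\mu_i<0$ and $\mu_i\to0$, and $\Phi_i$ is a minimizing sequence. Along a subsequence its orbitals $\phi_{j,i}$ converge in $H^1$ to those of some $\Phi\in\cG$, and
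$$u_i=\frac{\psi_i}{\|\nabla\psi_i\|}\wto u\quad\text{in }\dot H^1.$$

We test the equation $h_{\Phi_i}u_i=\mu_iu_i$ against $f\in C_c^\infty(\R^3)$. The exchange term passes to the limit, because $\ps x\big((\phi_{j,i}f)\cou\big)$ converges uniformly and $u_i/\ps x\wto u/\ps x$ in $L^2$. We obtain $h_\Phi u=0$, hence $u=0$ by assumption. It follows that $\psi_i\wto0$ in $H^1$ and that $\|\nabla\psi_i\|^2\leq-\int V\psi_i^2\to0$.

Lemma~\ref{lem:effective} now applies. We divide~\eqref{eq:effective} by $\|\nabla\psi_i\|^2$ and use~\eqref{eq:multipole}. The local and short-range terms tend to zero because $u_i\wto0$ in $\dot H^1$. With $\eta$ and $F$ as in~\eqref{eq:brackets}, we find
$$0\geq1-d_*|F(\eta u_i)|-o(1),\qquad\|\nabla(\eta u_i)\|^2\leq1+o(1).$$
Separation of variables, Hardy's inequality on the half-line and $\Lambda_1(d_c)=-1/4$ give $d_c|F(v)|\leq\|\nabla v\|^2$ for all $v\in H^1(\R^3)$. Hence $d_*\geq d_c$, a contradiction.\qed

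\end{document}
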